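\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\lift}{\mathrm{lift}}
\newcommand{\vol}{\mathrm{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Convex space-filling curves in any dimension:\\ curves that are extradimensional on every flat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A space-filling curve is called \emph{convex} if the image of every interval is a convex set. Mihalik and Wieczorek asked whether such a curve can fill a square, and Paszkiewicz gave an affirmative answer in 2024. This paper constructs convex curves in all dimensions. Every compact convex set in $\Reals^d$ is filled by a convex curve, and so is every compact metrizable convex set in a locally convex space. The construction is explicit and the proof is short.

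Convex curves are exactly the curves that induce a continuous space-filling curve on every line, plane and higher-dimensional flat, whatever its position and direction. They thus extend Haverkort's extradimensionality from a few chosen subspaces to all subspaces at once. We also obtain an interdimensionally consistent set of convex curves.

Finally, a convex curve in $\Reals^d$ can be made H\"older continuous with any exponent below $1/(3d+4)$, while for $d\ge2$ no exponent above $1/(d+1)$ is possible.
\end{abstract}

\section{Introduction}

\paragraph{Space-filling curves}
By a \emph{curve} we mean a continuous map $f$ defined on $[0,1]$. The curve \emph{fills} the set $f([0,1])$, and its \emph{sections} are the sets $f(I)$ for closed intervals $I\subseteq[0,1]$. Peano~\cite{Peano} and Hilbert~\cite{Hilbert} showed that a curve can fill a square. In applications, points are sorted along such a curve and consecutive points are grouped into blocks. The quality of the result depends on the shapes of the sections, in particular on how well they fill their bounding volumes~\cite{HW2D,BH}.

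\paragraph{The goal: curves that are extradimensional on every flat}
Data in $\Reals^d$ often lie in or near a subspace of lower dimension. One would then like the $d$-dimensional curve to behave, on that subspace, like a space-filling curve of the lower dimension~\cite{HW4D}. Haverkort~\cite{Harm} made this precise. A \emph{valid ordering} of $f$ is a map $\bar f$ that selects for each point $x$ filled by $f$ a time $\bar f(x)$ with $f(\bar f(x))=x$. For an increasing injection $\mu:\{1,\dots,d'\}\to\{1,\dots,d\}$, the map $\lift_\mu:\Reals^{d'}\to\Reals^d$ puts coordinate $i$ in position $\mu(i)$ and sets the other coordinates to zero.

\begin{definition}[\cite{Harm}]\label{def:consistent}
A sequence of curves $f_1,f_2,\dots$, where $f_d$ fills a $d$-dimensional cube, is an \emph{interdimensionally consistent set} if the following holds for all $d'<d$, all $\mu$, and all valid orderings $\bar f_{d'}$: some valid ordering $\bar f_d$ satisfies
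$\bar f_{d'}(x)<\bar f_{d'}(y)\Leftrightarrow \bar f_d(\lift_\mu x)<\bar f_d(\lift_\mu y)$ for all points $x,y$ of the $d'$-dimensional cube. One says that $f_d$ is \emph{extradimensional} to $f_{d'}$.
\end{definition}

Haverkort found such sets among the generalizations of the curves of Hilbert and Peano. With a different construction he handled one diagonal subspace. In both cases the subspaces are fixed in advance and the curve is tailored to them. We ask whether a single curve can serve all subspaces. A \emph{flat} is a closed affine subspace.

\begin{definition}\label{def:shows}
A curve $f$ \emph{shows a curve} on a closed set $L$ if $f(s)=f(t)$ whenever $s<t$, both $f(s)$ and $f(t)$ lie in $L$, and $f(u)\notin L$ for $s<u<t$. It is \emph{fully extradimensional} if it shows a curve on every flat.
\end{definition}

In words, $f$ always returns to $L$ at the point where it left. If we skip the excursions, a continuous curve remains, and it fills all of $L$ that is filled by $f$.

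\paragraph{Convex curves}
This requirement turns out to be equivalent to a classical one (Lemma~\ref{lem:flats}).

\begin{definition}
A curve is \emph{convex} if all its sections are convex sets.
\end{definition}

Mihalik and Wieczorek asked whether there is a convex curve in the plane that is not confined to a line; see Problem A37 in the collection of Croft, Falconer and Guy~\cite{CFG}. Pach and Rogers~\cite{PR} and Vince and Wilson~\cite{VW} gave partial solutions, in which convexity is required only of sections that contain an end of the curve. Some forty years after the question was raised, Paszkiewicz~\cite{Pasz} proved that every compact convex set in the plane is filled by a convex curve. That is the closest earlier result. To our knowledge, no convex curve filling a set of dimension three or more has been described, and no H\"older continuous one is known even in the plane.

\paragraph{The results}
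We solve the problem in every dimension. Every non-empty compact convex set in $\Reals^d$ is filled by a convex, and hence fully extradimensional, curve. The same is true in infinite dimensions, where we obtain an analogue of the Hahn--Mazurkiewicz theorem: the sets filled by convex curves are precisely the non-empty, compact, metrizable convex sets (Theorem~\ref{th:main}). For cubes, the curves can be chosen to form an interdimensionally consistent set, with the origin in the interior (Theorem~\ref{th:consistent}).

We also determine, up to a factor of about three, how regular a convex curve can be. A curve is \emph{$\alpha$-H\"older} if $|f(s)-f(t)|\le C|s-t|^\alpha$ for some $C$. The $d$-dimensional curves of Peano and Hilbert have $\alpha=1/d$. Convex curves exist for all $\alpha<1/(3d+4)$ (Theorem~\ref{th:holder}). For $d\ge2$, a convex curve that fills a body must have $\alpha\le1/(d+1)$, and it cannot be measure-preserving (Theorem~\ref{th:limits}).

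Two ingredients of the construction are old. The nested back-and-forth sweeps are those of Peano's curve. The idea that a curved boundary can advance by small local changes without losing convexity underlies the planar work cited above. The new ingredient is to let every point have its own record of how far each sweep has come. With this device, the conditions imposed by different sweeps can be checked independently of each other.

\paragraph{How to read this paper}
Section~\ref{sec:describing} introduces the sweeps and Section~\ref{sec:ingredients} establishes their basic properties. Section~\ref{sec:convex} contains the main construction and the proof of interdimensional consistency. Section~\ref{sec:holder} treats H\"older continuity and does not depend on Section~\ref{sec:convex}, but it is easier to read afterwards. Section~\ref{sec:questions} lists open questions. None of the proofs relies on the planar results.

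\section{Describing convex curves}\label{sec:describing}

Throughout, $K$ is a non-empty compact convex subset of $\Reals^d$ or of the Hilbert space $\ell^2$, and $|\cdot|$ is the Euclidean norm. The letter $I$ denotes a closed subinterval of $[0,1]$, possibly a single point.

\subsection{Schedules}
We will describe a curve by specifying at which times each point is visited. For $Z\subseteq[0,1]\times K$, let
\[Z(I)=\{x\in K : (t,x)\in Z\text{ for some }t\in I\}.\]
We call $Z$ a \emph{convex schedule} for $K$ if it is compact and
\begin{itemize}
\item[(S1)] $Z([0,1])=K$;
\item[(S2)] $Z(\{t\})$ has at most one point, for every $t$;
\item[(S3)] $Z(I)$ is convex (possibly empty), for every $I$.
\end{itemize}
There may be times at which no point is visited. We will see that the curve can simply wait during those times.

\subsection{Nested sweeps}
The construction has \emph{levels} $m=1,2,\dots$. Level $m$ has three parameters:
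\begin{itemize}
\item a unit vector $e_m$ such that $\xi_m(x)=\frac12+\langle e_m,x\rangle$ lies in $[\frac14,\frac34]$ for all $x\in K$;
\item a \emph{width} $w_m$, where $\frac14\ge w_1\ge w_2\ge\dots>0$;
\item a \emph{step length} $\delta_m=1/N_m$, where $N_m$ is an integer and
\begin{equation}\label{eq:steps}
\delta_m\le \frac{w_{m+1}^2}{2w_m}\qquad\text{(and hence $\delta_m\le w_{m+1}/2$).}
\end{equation}
\end{itemize}
For $0\le a<N_m$, \emph{step $a$} of level $m$ is the interval $[a\delta_m,(a+1)\delta_m]$. Let $y_{m,a}$ be the affine bijection from $[0,1]$ onto this step that is increasing if $a$ is even and decreasing if $a$ is odd. The inverses of these maps fit together to form a continuous zigzag function $z_m:[0,1]\to[0,1]$. For a time $t\in[0,1]$ we define
\[t_1=t,\qquad t_{m+1}=z_m(t_m).\]
Think of $t_m$ as the position at time $t$ of a slab orthogonal to $e_m$. While slab $m$ makes one step, slab $m+1$ crosses all of $K$, and during the next step it comes back.

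Divide $[0,1]$ into closed intervals of length $\delta_1\cdots\delta_{m-1}$. We call these the \emph{level-$m$ sweeps}; the only level-1 sweep is $[0,1]$. The map $t\mapsto t_m$ takes each level-$m$ sweep affinely onto $[0,1]$. During a level-$m$ sweep, each $t_j$ with $j<m$ stays within one step of level $j$.

\subsection{Local positions}
Let $\varphi:\Reals\to[0,1]$ be $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, with $\varphi'(u)=\frac12(1+\cos\pi u)$ in between. This function is non-decreasing and twice continuously differentiable, with $|\varphi'|\le1$ and $|\varphi''|\le2$. Put
\[\sigma_m(p,x)=\varphi\Big(\frac{p-\xi_m(x)}{w_m}\Big).\]
This number tells us to what extent a slab at position $p$ has passed $x$. For $x\in K$ we have $\sigma_m(0,x)=0$ and $\sigma_m(1,x)=1$.

We now replace the position $s$ of slab $m$ by a \emph{local position} $P_m(s,x)$, which depends on the point $x\in K$. As seen from $x$, slab $m$ makes its step while slab $m+1$ is passing $x$. More precisely, we require
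\begin{equation}\label{eq:recursion}
P_m(s,x)=y_{m,a}\Big(\sigma_{m+1}\big(P_{m+1}(z_m(s),x),\,x\big)\Big)\qquad\text{whenever $s$ lies in step $a$ of level $m$.}
\end{equation}
Lemma~\ref{lem:positions} shows that such functions exist. We write $p_m(t,x)=P_m(t_m,x)$. Our curves will visit $x$ at time $t$ if $p_m(t,x)$ is close to $\xi_m(x)$ for every $m$. Inset~1 explains the purpose of these definitions.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{\small\textbf{Inset 1: Why a plain sweep fails, and how to repair it.}
Move a thin slab through $K$. The region swept during any time interval is convex, but a slab is not a point. So intersect it with a second slab that moves quickly back and forth in another direction, then with a third, and so on. Now the swept region has a notched boundary, because the first slab moves on while the second is elsewhere.

Local positions remove the notches. From the viewpoint of $x$, the first slab stands still unless the second slab is at $x$, so $x$ misses nothing. What remains on the boundary is a smooth ramp of height $\delta_1$ and width $2w_2$. If we give the slabs slightly convex faces and make $\delta_1$ small enough, the curvature of the faces outweighs the ramp. Finally, every slab retraces its way exactly when it returns. Therefore the faces that can bound a section on a given side form a nested family, and no crease arises where two sweeps meet.}}

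\section{Proof ingredients}\label{sec:ingredients}

\subsection{From schedules to curves}
For a non-empty closed set $T\subseteq[0,1]$, let $\pi_T(t)$ be the point of $T$ nearest to $t$, with ties broken to the left. The map $\pi_T$ is non-decreasing. Suppose that $g$ is continuous on $T$ and has equal values at $s$ and $t$ whenever $s<t$ are consecutive points of $T$. Then $g\circ\pi_T$ is continuous. Indeed, it is locally constant outside $T$, and for $t_0\in T$ we have $|\pi_T(t)-t_0|\le2|t-t_0|$. Moreover, if $I$ meets $T$, then $g(\pi_T(I))=g(I\cap T)$, because each component of $[0,1]\setminus T$ that meets $I$ then has an endpoint in $I\cap T$.

\begin{lemma}\label{lem:schedule}
Every convex schedule $Z$ for $K$ defines a convex curve $f$ that fills $K$. If $Z(I)\neq\emptyset$, then $f(I)=Z(I)$; otherwise $f$ is constant on $I$.
\end{lemma}
\begin{proof}
By (S2), $Z$ is the graph of a function $g$ on a set $T\subseteq[0,1]$. Since $Z$ is compact, $T$ is closed and $g$ is continuous. If $s<t$ are consecutive points of $T$, then $Z([s,t])=\{g(s),g(t)\}$. This set is convex, so $g(s)=g(t)$. Take $f=g\circ\pi_T$ and apply the observations above, together with (S1) and (S3).
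\end{proof}

\subsection{Curves shown on flats}
If $f$ meets $L$ and shows a curve on it, let $f_L=f\circ\pi_T$, where $T=f^{-1}(L)$. By the same observations, $f_L$ is a curve. Composing a valid ordering of $f_L$ with $\pi_T$ gives times at which $f$ visits the same points in the same order. So $f$ and $f_L$ are related on $L$ in the way that Definition~\ref{def:consistent} requires.

\begin{lemma}\label{lem:flats}
For a curve $f$ in $\Reals^d$ or $\ell^2$, the following are equivalent: (i) $f$ is convex; (ii) $f$ is fully extradimensional; (iii) $f$ shows a curve on every line. If they hold, then $f$ shows a convex curve on every closed convex set that it meets.
\end{lemma}
\begin{proof}
Let $f$ be convex and let $L$ be closed and convex. For $s$ and $t$ as in Definition~\ref{def:shows}, the set $f([s,t])\cap L=\{f(s),f(t)\}$ is convex, so $f(s)=f(t)$. Each section $f_L(I)$ is a point or equals $f(I)\cap L$, and is therefore convex. This proves the last statement and (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is trivial.

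Assume (iii). Let $s<t$ with $f(s)\ne f(t)$, and let $L$ be the line through these two points. On $[s,t]$, the curve $f_L$ moves within $L\cap f([s,t])$ from $f(s)$ to $f(t)$. Hence $f([s,t])$ contains the segment between them, which proves (i).
\end{proof}

\subsection{Properties of local positions}

\begin{lemma}\label{lem:positions}
There are continuous functions $P_m:[0,1]\times K\to[0,1]$ that satisfy \eqref{eq:recursion} and have the following properties.
\begin{itemize}
\item[(i)] $P_m(\cdot,x)$ is non-decreasing, fixes $0$ and $1$, and maps each step of level $m$ into itself.
\item[(ii)] If $\kappa\ge8\delta_m/w_{m+1}^2$, then for all $s$ and all points $c$, both functions $x\mapsto\kappa|x-c|^2\pm P_m(s,x)$ are convex on $K$.
\end{itemize}
\end{lemma}
\begin{proof}
For $n\ge1$, put $P^n_n(s,x)=s$, and define $P^n_m$ for $m=n-1,\dots,1$ by \eqref{eq:recursion}. We use downward induction on $m$ to check that $P_m^n$ is well-defined and continuous and satisfies~(i). If $s$ is an endpoint of step $a$, then $z_m(s)\in\{0,1\}$. This value is fixed by $P^n_{m+1}(\cdot,x)$ and by $\sigma_{m+1}(\cdot,x)$, so the right-hand side of \eqref{eq:recursion} is $y_{m,a}(z_m(s))=s$. Thus the definitions on adjacent steps agree, and $0$ and $1$ are fixed. On a step, $z_m$ and $y_{m,a}$ are both increasing or both decreasing, so the composition is non-decreasing.

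The right-hand side of \eqref{eq:recursion} depends on the value of $P_{m+1}$ with Lipschitz constant $\delta_m/w_{m+1}\le\frac12$. Hence $|P^{n+1}_m-P^n_m|\le2^{m-n}$. So the functions $P_m^n$ converge uniformly as $n\to\infty$, and their limits $P_m$ satisfy \eqref{eq:recursion} and~(i).

It suffices to prove (ii) for $P^n_m$. Fix $s_m=s$ and let $s_{j+1}=z_j(s_j)$ for $j\ge m$. Let $x$ move with unit speed along a segment in $K$, let $g_j=P^n_j(s_j,x)$, and denote derivatives along the segment by primes. We claim that
\[|g_j'|\le1\qquad\text{and}\qquad|g_j''|\le16\delta_j/w_{j+1}^2\qquad(m\le j\le n).\]
This is clear for $j=n$, since $g_n$ is constant. For $j<n$, the function $g_j$ differs by a constant from $\pm\delta_j\varphi(q)$, where $q=(g_{j+1}-\xi_{j+1})/w_{j+1}$. By induction and \eqref{eq:steps},
\[|q'|\le\frac2{w_{j+1}},\qquad |q''|\le\frac{16\delta_{j+1}}{w_{j+2}^2\,w_{j+1}}\le\frac8{w_{j+1}^2}.\]
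Therefore $|g_j'|\le2\delta_j/w_{j+1}\le1$ and $|g_j''|\le\delta_j(2|q'|^2+|q''|)\le16\delta_j/w_{j+1}^2$, as claimed. The second derivative of $\kappa|x-c|^2$ along the segment is $2\kappa\ge|g_m''|$, so (ii) follows.
\end{proof}

The next lemma says that a point can wait for slab $m+1$ without being left behind by the slower slabs.

\begin{lemma}\label{lem:waiting}
Let $x\in K$ and $m\ge0$.
\begin{itemize}
\item[(i)] If $|p_{m+1}(u,x)-\xi_{m+1}(x)|\ge w_{m+1}$ for all $u\in I$, then $p_1(\cdot,x),\dots,p_m(\cdot,x)$ are constant on $I$.
\item[(ii)] Let $\rho\ge w_{m+1}$, and suppose that $|p_{m+1}(u,x)-\xi_{m+1}(x)|\le\rho$ for some $u\in I$. Then, for every $t\in I$, there is such a time $u\in I$ for which also $p_j(u,x)=p_j(t,x)$ for all $j\le m$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Applying $z_j$ to \eqref{eq:recursion} gives
\begin{equation}\label{eq:link}
z_j(p_j(u,x))=\sigma_{j+1}(p_{j+1}(u,x),x).
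\end{equation}
For $j=m$, the right-hand side is continuous in $u$ and takes only the values $0$ and $1$ on $I$, so it is constant. Since $z_m$ is finite-to-one, the continuous function $p_m(\cdot,x)$ is constant on $I$ too. Then the right-hand side of \eqref{eq:link} is constant for $j=m-1$, and so on.

(ii) The times $u\in I$ that satisfy the inequality form a non-empty closed set. Choose one that is nearest to $t$. If $u\neq t$, then $|p_{m+1}(\cdot,x)-\xi_{m+1}(x)|\ge\rho$ on the closed interval between $t$ and $u$, and (i) applies to this interval.
\end{proof}

\begin{lemma}\label{lem:onelevel}
Let $\rho(x)=\omega-\kappa|x-c|^2$ with $\kappa\ge8\delta_m/w_{m+1}^2$, and let $C\subseteq K$ be a convex set on which $\rho\ge0$. Then, for every $I$, the following set is convex:
\[\{x\in C:\ |p_m(t,x)-\xi_m(x)|\le\rho(x)\text{ for some }t\in I\}.\]
\end{lemma}
\begin{proof}
As $t$ ranges over $I$, the number $t_m$ ranges over an interval $[s,s']$, which does not depend on $x$. By Lemma~\ref{lem:positions}(i), $p_m(t,x)$ then ranges over $[P_m(s,x),P_m(s',x)]$. This interval meets the non-empty interval $[\xi_m(x)-\rho(x),\xi_m(x)+\rho(x)]$ if and only if
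\[\kappa|x-c|^2+P_m(s,x)-\xi_m(x)\le\omega\qquad\text{and}\qquad\kappa|x-c|^2-P_m(s',x)+\xi_m(x)\le\omega.\]
Since $\xi_m$ is affine, both left-hand sides are convex functions of $x$, by Lemma~\ref{lem:positions}(ii).
\end{proof}

\section{Convex curves in any dimension}\label{sec:convex}

\subsection{The curves}\label{sec:curves}
Let $e_1,e_2,\dots$ be a sequence of standard basis vectors in which each basis vector occurs infinitely often. Choose widths $w_m$ that tend to zero and step lengths
\begin{equation}\label{eq:smallsteps}
\delta_m\le w_mw_{m+1}^2/8.
\end{equation}
This implies \eqref{eq:steps}. For example, $w_m=4^{-m}$ and $\delta_m=4^{-3m-4}$ will do. Choose a number $A\ge1+\max_{x\in K}|x|^2$. We say that $(t,x)$ \emph{satisfies condition $m$} if
\begin{equation}\label{eq:condition}
|p_m(t,x)-\xi_m(x)|\le w_m\,(A-|x|^2).
\end{equation}
Let $Z$ be the set of pairs in $[0,1]\times K$ that satisfy all conditions. We will show that $Z$ is a convex schedule. This leads to the following two theorems.

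\begin{theorem}\label{th:main}
Every non-empty compact convex set in $\Reals^d$ is filled by a convex curve. More generally, a subset of a real Hausdorff locally convex space is filled by a convex curve if and only if it is non-empty, convex, compact and metrizable.
\end{theorem}

\begin{theorem}\label{th:consistent}
There is an interdimensionally consistent set of convex curves $f_1,f_2,\dots$ such that $f_d$ fills $[-1,1]^d$.
\end{theorem}

In particular, some curve fills the Hilbert cube and shows a convex curve on every flat that meets it, of finite or infinite dimension. The possibility of an infinite-dimensional curve with curves of all finite dimensions inside it was raised, but not pursued, in~\cite{Harm}.

\subsection{Proof of convexity}

\begin{lemma}\label{lem:global}
The set $Z$ is a convex schedule for $K$.
\end{lemma}
\begin{proof}
Each condition defines a closed set, so $Z$ is compact. Let $C_m(I)$ be the set of points $x\in K$ such that $(t,x)$ satisfies condition $m$ for some $t\in I$. We claim that
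\begin{equation}\label{eq:intersection}
Z(I)=\bigcap_{m\ge1}C_m(I).
\end{equation}
The inclusion from left to right is obvious. Conversely, let $x$ lie in every $C_m(I)$. Let $T_m$ be the closed set of times $t\in I$ such that $(t,x)$ satisfies conditions $1,\dots,m$, with $T_0=I$. Suppose $t\in T_m$. We apply Lemma~\ref{lem:waiting}(ii) with $\rho=w_{m+1}(A-|x|^2)\ge w_{m+1}$. It gives a time $u\in I$ that satisfies condition $m+1$ and at which $p_1,\dots,p_m$ have the same values as at time $t$. Thus $u\in T_{m+1}$. So the nested compact sets $T_m$ are all non-empty, and they have a common point. This proves \eqref{eq:intersection}.

By \eqref{eq:smallsteps} and Lemma~\ref{lem:onelevel} with $\kappa=w_m$, each set $C_m(I)$ is convex. Hence (S3) holds. Since $p_m(\cdot,x)$ takes every value in $[0,1]$, including $\xi_m(x)$, we have $C_m([0,1])=K$. Hence (S1) holds.

Finally, suppose that $(t,x)$ and $(t,y)$ lie in $Z$. The numbers $p_m(t,x)$ and $p_m(t,y)$ lie in the same step, so $|\langle e_m,x-y\rangle|\le2Aw_m+\delta_m$. This bound tends to zero, and each basis vector occurs infinitely often. Therefore $x=y$, which is (S2).
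\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
After scaling, a compact convex set $K$ in $\Reals^d$ or $\ell^2$ has all its coordinates in $[-\frac14,\frac14]$. Lemmas~\ref{lem:global} and~\ref{lem:schedule} then give a convex curve that fills $K$.

The general case reduces to this by a standard embedding, as in Keller's work~\cite{Keller}. Let $K$ be a non-empty compact metrizable convex set in a Hausdorff locally convex space. Continuous linear functionals separate its points. The set of pairs of distinct points of $K$ is Lindel\"of, so countably many functionals $\ell_1,\ell_2,\dots$ suffice. Scale them so that $|\ell_i|\le2^{-i}$ on $K$. Then $x\mapsto(\ell_i(x))_i$ is an affine homeomorphism from $K$ onto a compact convex subset of $\ell^2$, and its inverse maps convex curves to convex curves.

Conversely, a Hausdorff continuous image of $[0,1]$ is compact and metrizable, and the set filled by a convex curve is one of its sections.
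\end{proof}

\subsection{Proof of interdimensional consistency}
We prove Theorem~\ref{th:consistent} for the cubes $K_d=[-\frac14,\frac14]^d$; scaling by four gives the stated version. The same proof works for the cubes $[0,\frac14]^d$, which have the origin as a vertex.

In dimension $d$, label the levels by pairs $(r,i)$ with $r\ge1$ and $1\le i\le d$, in lexicographic order. Level $(r,i)$ has the $i$-th basis vector as its direction, width $4^{-r}$, and step length $4^{-3r-4}$. Then \eqref{eq:smallsteps} holds. Take $A=d+1$. Let $Z^d$ be the schedule from Section~\ref{sec:curves} and let $f_d$ be the convex curve that it defines.

An \emph{itinerary} of a time $t$ is a sequence of digits $a_1,a_2,\dots$ such that $t_m$ lies in step $a_m$ of level $m$. The digits $a_1,\dots,a_{m-1}$ identify a level-$m$ sweep. Every time has an itinerary, and every sequence with $0\le a_m<N_m$ is an itinerary of exactly one time. Within a level-$m$ sweep, the level-$(m+1)$ sweeps appear in order of increasing $a_m$ if $a_1+\dots+a_{m-1}$ is even, and in order of decreasing $a_m$ otherwise.

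Fix $d'<d$ and $\mu$. For each time $t$, fix an itinerary in dimension $d'$. We turn it into an itinerary in dimension $d$ as follows. Level $(r,\mu(i))$ receives the digit of level $(r,i)$. Each remaining level $(r,j)$ receives the even digit $4^{3r+4}/2$, whose step begins at $\frac12$. Let $\iota(t)$ be the time that has the resulting itinerary. Inserting even digits at fixed positions does not affect the ordering rule just described, so $\iota$ is non-decreasing. We claim that
\begin{equation}\label{eq:embedding}
(t,x)\in Z^{d'}\quad\Longrightarrow\quad(\iota(t),\lift_\mu x)\in Z^d.
\end{equation}

First consider a level $(r,\mu(i))$, and compare it with level $(r,i)$ in dimension $d'$. The values of $\xi$ are equal, and $|\lift_\mu x|=|x|$. The two local positions lie in the same step, so they differ by at most $4^{-3r-4}$. The right-hand side of \eqref{eq:condition} has grown by $(d-d')4^{-r}$, which is more than that. So the condition still holds.

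At any other level $(r,j)$, we have $\xi(\lift_\mu x)=\frac12$, and the local position is within $4^{-3r-4}$ of $\frac12$. So this condition holds as well, and \eqref{eq:embedding} follows.

Now let $T$ be the set of times that occur in $Z^{d'}$. By the construction in Lemma~\ref{lem:schedule} and by \eqref{eq:embedding}, we have $f_d(\iota(\pi_T(t)))=\lift_\mu f_{d'}(t)$ for all $t$. Given a valid ordering $\bar f_{d'}$, define
\[\bar f_d(\lift_\mu x)=\iota(\pi_T(\bar f_{d'}(x))),\]
and choose any valid times for the other points of $K_d$. The map $\iota\circ\pi_T$ is non-decreasing, and distinct points necessarily receive distinct times. Hence the order is preserved. This proves Theorem~\ref{th:consistent}.\qed

\section{H\"older continuous convex curves}\label{sec:holder}

The slabs of Section~\ref{sec:convex} are thin over all of $K$. Their faces are therefore almost flat, which forces very short steps. But a slab only needs to be thin in the small region where the slower slabs currently are. In this section we use that freedom.

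\begin{theorem}\label{th:holder}
For every $0<\alpha<1/(3d+4)$, every non-empty compact convex set in $\Reals^d$ is filled by an $\alpha$-H\"older convex curve.
\end{theorem}

\begin{theorem}\label{th:limits}
Let $d\ge2$, and let $f$ be a convex curve that fills a set $K\subset\Reals^d$ with non-empty interior. If $f$ is $\alpha$-H\"older, then $\alpha\le1/(d+1)$. Furthermore, $f$ is not measure-preserving: the volume of $f(I)$ is not proportional to the length of $I$.
\end{theorem}

\subsection{The curves}
Scale $K$ so that it lies in $[-\frac14,\frac14]^d$, and let $e_m$ run cyclically through the $d$ basis vectors. Let $\lambda<\frac18$ be the reciprocal of an integer, to be chosen later. Put
\[w_m=\lambda^m,\qquad\delta_m=\frac{\lambda^{m+2d+4}}{200d},\qquad D_m=5\sqrt d\,\lambda^{m-d}.\]
Then \eqref{eq:steps} holds, and a direct calculation gives
\begin{equation}\label{eq:curvature}
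w_{m+1}/D_m^2=8\delta_{m+1}/w_{m+2}^2.
\end{equation}

We define compact sets $Z_0\supseteq Z_1\supseteq\cdots$, starting with $Z_0=[0,1]\times K$. For this purpose, $[0,1]$ also counts as the only level-0 sweep. Given $Z_m$, choose a point $c_J\in Z_m(J)$ for each level-$m$ sweep $J$ with $Z_m(J)\ne\emptyset$, and put
\[\rho_J(x)=w_{m+1}\big(2-|x-c_J|^2/D_m^2\big).\]
Let $Z_{m+1}$ be the union, over these sweeps $J$, of the sets
\[\{(t,x)\in Z_m:\ t\in J,\ |p_{m+1}(t,x)-\xi_{m+1}(x)|\le\rho_J(x)\}.\]
Finally, let $Z=\bigcap_mZ_m$.

\subsection{Proof of convexity}
We start with two observations.

First, if $m\ge1$ and $(t,x)\in Z_m$, then $|p_m(t,x)-\xi_m(x)|\le2w_m<\frac14$. Hence $p_m(t,x)\notin\{0,1\}$. At the endpoints of a level-$m$ sweep, $p_m$ equals $0$ or $1$. So $t$ lies in exactly one level-$m$ sweep, and in its interior.

Second, let $J$ be a level-$m$ sweep and let $1\le j<m$. For all $t\in J$ and $x\in K$, the local position $p_j(t,x)$ lies in one fixed step. Therefore
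\begin{equation}\label{eq:range}
\xi_j(Z_m(J))\text{ lies in an interval of length }4w_j+\delta_j\le5w_j.
\end{equation}
If $m>d$, the levels $j=m-d,\dots,m-1$ cover all coordinates, and it follows that
\begin{equation}\label{eq:diameter}
Z_m(J)\text{ has diameter at most }D_m.
\end{equation}
For $m\le d$ this holds because $K$ has diameter at most $\sqrt d/2$. In particular, $\rho_J\ge w_{m+1}$ on $Z_m(J)$.

\begin{lemma}\label{lem:local}
The set $Z$ is a convex schedule for $K$.
\end{lemma}
\begin{proof}
We prove by induction on $m$ that $Z_m([0,1])=K$ and that $Z_m(I)$ is convex for every $I$. This is trivial for $m=0$. For the step from $m$ to $m+1$ we may assume $Z_m(I)\ne\emptyset$, and we distinguish two cases.

\emph{Case 1: $I$ is contained in a level-$m$ sweep $J$.} We claim that
\begin{equation}\label{eq:caseone}
Z_{m+1}(I)=\{x\in Z_m(I):\ |p_{m+1}(u,x)-\xi_{m+1}(x)|\le\rho_J(x)\text{ for some }u\in I\}.
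\end{equation}
The inclusion from left to right follows from the definition and the first observation. Let $x$ belong to the right-hand side, with $(t,x)\in Z_m$ and $t\in I$. Since $\rho_J(x)\ge w_{m+1}$, Lemma~\ref{lem:waiting}(ii) allows us to choose $u$ such that $p_j(u,x)=p_j(t,x)$ for all $j\le m$. Both $t$ and $u$ lie in $J$, and thus in the same sweeps of all levels up to $m$. Hence $(u,x)$ passes the same tests as $(t,x)$ and lies in $Z_m$. It follows that $(u,x)\in Z_{m+1}$, which proves \eqref{eq:caseone}. By \eqref{eq:curvature} and Lemma~\ref{lem:onelevel} with $C=Z_m(I)$, the set \eqref{eq:caseone} is convex.

\emph{Case 2: $I$ is not contained in a level-$m$ sweep.} We claim that $Z_{m+1}(I)=Z_m(I)$. Let $(t,x)\in Z_m$ with $t\in I$, and let $J$ be the level-$m$ sweep that contains $t$. Then $I\cap J$ contains an endpoint of $J$. There $p_m(\cdot,x)$ equals $0$ or $1$, whereas at $t$ it does not. So $p_m(\cdot,x)$ is not constant on $I\cap J$. By Lemma~\ref{lem:waiting}(i), some $u\in I\cap J$ has $|p_{m+1}(u,x)-\xi_{m+1}(x)|<w_{m+1}\le\rho_J(x)$. Now \eqref{eq:caseone}, applied to $I\cap J$, gives $x\in Z_{m+1}(I)$.

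For $I=[0,1]$ we have $Z_{m+1}(I)=Z_m(I)$ in Case~1 as well, because $p_{m+1}(\cdot,x)$ takes all values in $[0,1]$. This completes the induction. By compactness, $Z(I)=\bigcap_mZ_m(I)$, so (S1) and (S3) hold. Property (S2) follows from \eqref{eq:diameter}.
\end{proof}

\subsection{Proof of H\"older continuity}
Let $f$ be the convex curve defined by $Z$. We prove Theorem~\ref{th:holder} by changing the speed of $f$, which does not change its sections.

Call a sweep $J$ \emph{live} if $Z(J)\ne\emptyset$. On a sweep that is not live, $f$ is constant. On a live level-$m$ sweep, its image has diameter at most $D_m$. For $m\ge1$, each level-$m$ sweep $J$ contains at most
\[B=2000d\,\lambda^{-(3d+4)}\]
live sweeps of level $m+1$. For $m\le d$ this holds because $N_m\le B$. For $m>d$, note that each such sweep corresponds to a step of level $m$ that lies within distance $2w_m$ of $\xi_m(Z_m(J))$. Since $\xi_m=\xi_{m-d}$, it follows from \eqref{eq:range} that all these steps meet one interval of length $9w_{m-d}$. There are at most $9w_{m-d}/\delta_m+2\le B$ such steps. Consequently, there are at most $B^{m-1}$ live sweeps of level $m$.

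Let $\nu$ be the measure on $[0,1]$ obtained from Lebesgue measure by adding, for each $m\ge1$ and each live level-$m$ sweep, a mass $(2B)^{-m}$ spread uniformly over that sweep. This measure is finite, has no atoms, and gives every interval of positive length a positive mass. So $t\mapsto\nu([0,t])/\nu([0,1])$ is a homeomorphism of $[0,1]$, and we use it as the new time.

Since $\alpha(3d+4)<1$, we can choose $\lambda$ so small that $\lambda\le(2B)^{-\alpha}$. Consider times $s<t$ with $f(s)\ne f(t)$, and let $m\ge1$ be minimal such that $|f(s)-f(t)|>2D_m$. Then $[s,t]$ contains a complete live sweep of level $m$. Otherwise, at most two live level-$m$ sweeps would meet $(s,t)$, and $f$ would be constant between them, so that $|f(s)-f(t)|\le2D_m$. Hence $\nu([s,t])\ge(2B)^{-m}$. By the minimality of $m$ (or by the bound on the diameter of $K$, if $m=1$),
\[|f(s)-f(t)|\le2D_{m-1}=10\sqrt d\,\lambda^{-d-1}\lambda^m\le10\sqrt d\,\lambda^{-d-1}\,\nu([s,t])^\alpha.\]
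Thus $f$ is $\alpha$-H\"older in the new time.\qed

\subsection{Proof of the limitations}
We now prove Theorem~\ref{th:limits}. The letters $c$ and $C$ denote positive constants that may depend on $d$ and $f$ and may change from line to line.

\paragraph{The exponent}
Let $K_i=f([0,i/N])$ for $i=0,\dots,N$. These are nested compact convex sets, and each difference $K_i\setminus K_{i-1}$ has diameter at most $r=CN^{-\alpha}$. Let $h_i$ be the largest distance from a point of $K_i$ to $K_{i-1}$. We compare the growth of the volume with the growth of the mean width.

Fix $i$ with $h=h_i>0$. Let $x\in K_i$ be at distance $h$ from $K_{i-1}$, let $y$ be the nearest point of $K_{i-1}$, and let $u=(x-y)/h$. The segment from $x$ to $y$, without $y$, lies in $K_i\setminus K_{i-1}$, so $h\le r$.

Every point of $K_i\setminus K_{i-1}$ lies within distance $r$ of $x$. It therefore lies within distance $h$ of the convex set $L$ formed by the points of $K_{i-1}$ within distance $2r$ of $x$. By Steiner's formula and the monotonicity of intrinsic volumes~\cite{Schneider}, the $h$-neighbourhood of $L$ exceeds $L$ in volume by no more than it would if $L$ were a ball of radius $2r$. Thus
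\begin{equation}\label{eq:volume}
\vol(K_i\setminus K_{i-1})\le Ch_ir^{d-1}.
\end{equation}

For $z\in K_{i-1}$, the number $s=\langle x-z,u\rangle$ is at least $h$. The first fraction $h/s$ of the segment from $x$ to $z$, without its end point, lies in $K_i\setminus K_{i-1}$. So $|x-z|\le rs/h$. For every unit vector $v$ with $|v-u|\le h/(2r)$ we obtain
\[\langle x-z,v\rangle\ge s-s/2\ge h/2.\]
Hence the support function of $K_i$ exceeds that of $K_{i-1}$ by at least $h/2$ on a spherical cap of measure at least $c(h/r)^{d-1}$. In the other directions it does not decrease. The integral of the support function over the sphere grows by at most $C$ in total, so
\begin{equation}\label{eq:width}
\sum_ih_i^d\le Cr^{d-1}.
\end{equation}
Combining \eqref{eq:volume} and \eqref{eq:width} with H\"older's inequality gives
\[\vol(K)\le Cr^{d-1}\sum_ih_i\le Cr^{d-1}N^{1-1/d}\,r^{(d-1)/d}=C\,\big(Nr^{d+1}\big)^{(d-1)/d}.\]
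If $\alpha>1/(d+1)$, the right-hand side tends to zero as $N$ grows, which contradicts $\vol(K)>0$.

\paragraph{Preservation of measure}
This part is elementary and presumably well known. Suppose that $f$ is measure-preserving. Then $f([0,\frac12])$ and $f([\frac12,1])$ are convex bodies with disjoint interiors, so a hyperplane separates them. This hyperplane meets the interior of $K$. Its intersection $S$ with $K$ has positive diameter and lies in $f([0,\frac12])$.

For each small $\varepsilon>0$, the section $f([\frac12,\frac12+\varepsilon])$ has positive volume, so it contains a point $x$ off the hyperplane. The convex set $f([0,\frac12+\varepsilon])$ contains all segments from $x$ to $S$. The points of these segments that are off the hyperplane can only belong to $f([\frac12,\frac12+\varepsilon])$. This section is closed, so it contains $S$. As $\varepsilon$ is arbitrary, this contradicts the continuity of $f$.\qed

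\section{Remaining questions for theory and practice}\label{sec:questions}

\paragraph{The best exponent}
For $d\ge2$, the supremum of the H\"older exponents of convex curves that fill a $d$-dimensional cube lies between $1/(3d+4)$ and $1/(d+1)$. We do not know its value for any such $d$. The proof of the upper bound uses only the convexity of the sections $f([0,t])$, so there may be room for improvement on that side as well.

\paragraph{Overlap}
Our curves visit points many times, and they are not meant to replace Hilbert curves in data structures. By Theorem~\ref{th:limits}, no fully extradimensional curve is measure-preserving. It would be useful to know how close a measure-preserving curve can come. For example, how small can the worst-case ratio between the volume of the convex hull of a section and the volume of the section be?

\paragraph{Consistency for regular curves}
The curves of Theorem~\ref{th:consistent} have the origin in their interior, but they are not based on a subdivision of cubes into $2^d$ subcubes. Haverkort's question whether an interdimensionally consistent set of that kind can have an interior origin~\cite{Harm} is therefore not answered here. We also do not know whether the properties of Theorems~\ref{th:consistent} and~\ref{th:holder} can be combined in one set of curves.

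\begin{thebibliography}{99}
\bibitem{BH} A.~Bos and H.~Haverkort. Hyperorthogonal well-folded Hilbert curves. arXiv:1508.02517, 2015.
\bibitem{CFG} H.~T. Croft, K.~J. Falconer and R.~K. Guy. \emph{Unsolved Problems in Geometry}. Springer, 1991.
\bibitem{Harm} H.~Haverkort. Harmonious Hilbert curves and other extradimensional space-filling curves. arXiv:1211.0175, 2012.
\bibitem{HW2D} H.~Haverkort and F.~van Walderveen. Locality and bounding-box quality of two-dimensional space-filling curves. \emph{Computational Geometry} 43:131--147, 2010.
\bibitem{HW4D} H.~Haverkort and F.~van Walderveen. Four-dimensional Hilbert curves for R-trees. \emph{ACM Journal of Experimental Algorithmics} 16, 2011.
\bibitem{Hilbert} D.~Hilbert. \"Uber die stetige Abbildung einer Linie auf ein Fl\"achenst\"uck. \emph{Math. Ann.} 38:459--460, 1891.
\bibitem{Keller} O.-H. Keller. Die Homoiomorphie der kompakten konvexen Mengen im Hilbertschen Raum. \emph{Math. Ann.} 105:748--758, 1931.
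\bibitem{PR} J.~Pach and C.~A. Rogers. Partly convex Peano curves. \emph{Bull. London Math. Soc.} 15:321--328, 1983.
\bibitem{Pasz} A.~Paszkiewicz. The convex Peano curve does exist. arXiv preprint, 2024.
\bibitem{Peano} G.~Peano. Sur une courbe, qui remplit toute une aire plane. \emph{Math. Ann.} 36:157--160, 1890.
\bibitem{Schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.
\bibitem{VW} A.~Vince and D.~C. Wilson. A convexity preserving Peano curve. \emph{Houston J. Math.} 12, 1986.
\end{thebibliography}

\end{document}
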